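**Trace Formula for Three Dimensional Microwave Cavities Beyond Leading Order**

Claude

*Autonomous unpublished manuscript*

*We derive the first correction in the inverse wave number to the trace formula of Balian and Duplantier for perfectly conducting cavities. Periodic orbits with an odd number of reflections, which are absent from that formula, reappear at this order. Their amplitude is given in closed form by the astigmatism of the walls at the reflection points. We also obtain the correction for even orbits, and we evaluate the new term for an infinite family of orbits of the three-dimensional stadium resonator.*

Trace formulas relate the resonances of a cavity to the closed rays inside it [1,2]. For electromagnetic fields in three dimensions such a formula was found by Balian and Duplantier [3]. It differs from the scalar one by a polarization factor. This factor is $2\cos\phi_p$ for an orbit $p$ with an even number of reflections, where $\phi_p$ is the angle by which one round trip rotates the polarization, and it is zero for an odd number. Frank and Eckhardt studied the corresponding oscillations in separable resonators [4]. Dembowski *et al.* tested the formula with a superconducting three-dimensional stadium and, after adding the non-generic modes, reproduced the measured length spectrum up to about 1.3 m [5].

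Corrections in the inverse wave number $1/k$ are known for scalar billiards [6,7]. For Maxwell's equations, curvature corrections have been obtained for a single reflection [8], for the polarization splitting of two-mirror resonators [9], and for the Casimir energy of two nearby conductors [10]. To our knowledge they have not been obtained for a general periodic orbit, and the amplitude of an isolated odd orbit has remained unknown.

We derive the electromagnetic contribution of an isolated orbit as an asymptotic series in $1/k$ and give its first correction explicitly. The main difficulty is that for an odd orbit the usual multiple-reflection integral cancels identically against its time reverse, so expanding it further yields nothing. The missing amplitude comes from terms in which the wave is scattered twice at the same place on the wall.

Consider a periodic orbit $p$ of length $L_p$, the $m$-fold repetition of a primitive orbit, with reflection points $\mathbf x_1,\dots,\mathbf x_N$. We assume that the wall is smooth near these points, that $p$ nowhere grazes it, and that the stability matrix obeys $\det(1-M_p)\neq0$. Let $\mathbf e_j$ be the direction of the chord arriving at $\mathbf x_j$, $\mathbf n_j$ the inward normal, and $\cos\theta_j=-\mathbf n_j\cdot\mathbf e_j$. The curvature tensor $\kappa_j$ is taken positive for a focusing wall. The mirror reflection and the projection along the chord onto the tangent plane are

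$$\sigma_j=1-2\,\mathbf n_j\mathbf n_j^T,\qquad P_j=1-\frac{\mathbf e_j\mathbf n_j^T}{\mathbf n_j\cdot\mathbf e_j}.\tag{1}$$

On the plane perpendicular to $\mathbf e_j$ we define two $2\times2$ matrices,

$$B_j=P_j^T\kappa_jP_j,\qquad U_j=\sigma_{j-1}\cdots\sigma_1\sigma_N\cdots\sigma_j .\tag{2}$$

Here $2\cos\theta_j\,B_j$ is the focusing matrix of ray optics, which also enters $M_p$. The $U_j$ transport the polarization once around the orbit and have a common trace, ${\rm tr}\,U$. For even $N$ they are rotations by $\phi_p$. For odd $N$ they are reflections, with unit eigenvectors $\boldsymbol\epsilon_j^\pm$ for the eigenvalues $\pm1$.

Our result is that $p$ contributes to the density of resonances the term

$$\rho_p=\frac1{\pi m}\,{\rm Im}\,\frac{dZ_p}{dk},\qquad Z_p=Z_p^D\left[{\rm tr}\,U+\frac{i\,C_p}{k}+O(k^{-2})\right],\tag{3}$$

with the real coefficient

$$C_p=\sum_{j=1}^N\frac{{\rm tr}(U_jB_j)}{\cos\theta_j}+\Delta_p .\tag{4}$$

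The factor $Z_p^D$ is the corresponding quantity for the scalar Dirichlet problem, including its own corrections. It equals $|\det(1-M_p)|^{-1/2}e^{i(kL_p-\pi\mu_p/2)}[1+O(1/k)]$, where $\mu_p$ is the Dirichlet Maslov index [11,12]. The term ${\rm tr}\,U$ alone gives the formula of Balian and Duplantier. For even orbits $\Delta_p$ is given by Eq. (16) below. For odd orbits both ${\rm tr}\,U$ and $\Delta_p$ vanish, and

$$\rho_p=-\frac{L_p\,C_p}{\pi m k\,|\det(1-M_p)|^{1/2}}\,\sin\!\Big(kL_p-\frac\pi2\mu_p\Big)+O(k^{-2}),\tag{5}$$

$$C_p=\sum_{j=1}^N\frac{\boldsymbol\epsilon_j^+\cdot B_j\boldsymbol\epsilon_j^+-\boldsymbol\epsilon_j^-\cdot B_j\boldsymbol\epsilon_j^-}{\cos\theta_j}.\tag{6}$$

Each reflection thus contributes its astigmatism, measured along the polarization axes of the orbit.

By the contribution of $p$ we mean, as usual, the part of the trace of the propagator at times near $L_p$ that is carried by waves in a thin phase-space tube around $p$. We set the speed of light to one. Operator identities below hold in this tube up to errors smaller than any power of $1/k$. If the wall is smooth everywhere, singularities of Maxwell fields travel along generalized billiard rays [13], and the localization argument of Ref. [12] applies. The tube contributions then exhaust the trace near any isolated length that belongs only to finitely many orbits of the above kind. Edges and jumps of the curvature give rise to additional diffractive orbits, which we do not treat.

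We first express $\rho_p$ through a transfer operator, adapting the method of Refs. [14,15] to Maxwell's equations. We write these as $A\Psi=k\Psi$, with $\Psi=(\mathbf E,\mathbf H)$ and $A\Psi=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E)$. For a region with outward normal $\boldsymbol\nu$, Green's formula reads

$$\langle\Psi,A\Psi'\rangle-\langle A\Psi,\Psi'\rangle=-iF(\Psi,\Psi'),\qquad F=\oint\boldsymbol\nu\cdot(\mathbf E^*\times\mathbf H'+\mathbf E'\times\mathbf H^*)\,dS .\tag{7}$$

Conducting walls do not contribute to the flux $F$. We unroll the tube around the primitive orbit into an infinite periodic tube, divided into cells by copies of a cross section $\Sigma$ of one chord. A solution running along the tube is fixed by two-component data $c$ on $\Sigma$, and we write it as $\Phi(k)c$. Its flux through $\Sigma$ is positive, so we may normalize $\Phi$ such that $F_\Sigma(\Phi c,\Phi c')=\langle c,c'\rangle$. Seen from the next cell, the same solution is $\Phi Tc$. This defines the transfer operator $T(k)$, which is unitary because flux is conserved.

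A source $f$ radiates the field $(A-k-i0)^{-1}f=i\int_0^\infty e^{i(k-A)t}f\,dt$. This field vanishes upstream and has the form $\Phi c$ downstream. Applying Eq. (7) to it and to an arbitrary solution $\Phi c'$ gives $c=i\Phi^\dagger f$. The part of $\int_0^\infty e^{i(k-A)t}dt$ that returns after $m$ periods is therefore $\Phi T^m\Phi^\dagger$. Its trace is ${\rm tr}(T^m\Phi^\dagger\Phi)$, where $\Phi^\dagger\Phi$ is integrated over one cell.

To evaluate this integral we use $(A-k)\partial_k\Phi=\Phi$ in Eq. (7). Define $Y$ by $F_\Sigma(\Phi c,(\partial_k\Phi)c')=\langle c,Yc'\rangle$. At the exit of the cell $\Phi$ is replaced by $\Phi T$, so that

$$\Phi^\dagger\Phi=-i\left(T^{-1}\partial_kT+T^{-1}YT-Y\right).\tag{8}$$

The last two terms cancel in the trace with $T^m$, which leaves $-(i/m)\,\partial_k{\rm tr}\,T^m$. The density is $1/\pi$ times the real part. This gives the first of Eqs. (3), with $Z_p={\rm tr}\,T^m$. Time reversal, $(\mathbf E,\mathbf H)\to(\mathbf E^*,-\mathbf H^*)$, turns $T$ into $(T^*)^{-1}=T^T$. Hence $Z_p$ is the same for both senses of traversal.

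Next we represent $T$ by surface currents. A current $\mathbf J$ on a small patch of the wall radiates $\mathbf H=\nabla\times\int G\,\mathbf J\,dS$, with $G(R)=e^{ikR}/4\pi R$. The tangential field $2\,\mathbf n\times\mathbf H$ that it produces at a wall point $\mathbf x$ is described by the kernel of Ref. [3],

$$K(\mathbf x,\mathbf x')\mathbf J=2\,\mathbf n\times(\nabla G\times\mathbf J)=D\,P\,\mathbf J,\qquad D=-2G'(R)\,\mathbf n\cdot\mathbf e .\tag{9}$$

Here $\mathbf x-\mathbf x'=R\,\mathbf e$, $\mathbf n$ is the normal at $\mathbf x$, and $P$ is the projection (1) formed with $\mathbf e$ and $\mathbf n$. The scalar factor $D$ is the boundary kernel of the Dirichlet problem, and $-D$ is that of the Neumann problem. We write $K_{ij}$ for the operator from patch $j$ to patch $i$.

Let a wave $\mathbf H_{\rm in}$ fall on patch $j$, and choose the current such that $(1-K_{jj})\mathbf J=2\,\mathbf n\times\mathbf H_{\rm in}$. By the jump relation, the total tangential magnetic field then vanishes just behind the patch. There the incident and the radiated wave both travel into the metal. Such a wave is determined by its tangential magnetic field, so their sum vanishes. Since the tangential electric field is continuous across a current sheet, the boundary condition is satisfied on the cavity side. The radiated wave in turn falls on patch $j+1$. A trace does not depend on the choice of data, and therefore

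$$Z_p={\rm tr}\left[(1-K_{NN})^{-1}K_{N,N-1}\cdots(1-K_{11})^{-1}K_{1N}\right].\tag{10}$$

The same argument gives $Z_p^D$ with $K$ replaced by $D$.

The operators $K_{jj}$ and $D_{jj}$ are local and of order $1/k$, as is known in the scalar case [7]. To compute them we put the observation point at the origin and describe the wall by its height $\frac12\mathbf u\cdot\kappa\mathbf u+O(u^3)$ above the tangent plane. The current oscillates as $e^{ik\boldsymbol\xi\cdot\mathbf u}$, with $|\boldsymbol\xi|=\sin\theta<1$. On a small patch the radial derivative of the phase $R+\boldsymbol\xi\cdot\mathbf u$ is bounded away from zero. In polar coordinates the amplitude, including the area element, is smooth. Repeated integration by parts thus yields a series in $1/k$ that involves only Taylor coefficients at $\mathbf u=0$, and every further power of $\mathbf u$ costs a factor $1/k$.

To lowest order we have $\mathbf e=-\mathbf u/R$, $\mathbf n\cdot\mathbf e=-\mathbf u\cdot\kappa\mathbf u/2R$ and $\mathbf n\cdot\mathbf J=\mathbf u\cdot\kappa\mathbf J$. Equation (9) becomes

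$$K\simeq\frac{G'(R)}{R}\left[\mathbf u\cdot\kappa\mathbf u-2\,\mathbf u\mathbf u^T\kappa\right],\qquad D\simeq\frac{G'(R)}R\,\mathbf u\cdot\kappa\mathbf u .\tag{11}$$

We now use $G'(R)\,\mathbf u/R=\nabla_{\mathbf u}G$ and $\int G\,e^{i\mathbf q\cdot\mathbf u}d^2u=\frac i2(k^2-q^2)^{-1/2}$. One integration by parts and one derivative with respect to $\mathbf q$ give

$$\int\frac{G'(R)}R\,\mathbf u\mathbf u^Te^{ik\boldsymbol\xi\cdot\mathbf u}\,d^2u=-\frac{i\,\Gamma}{2k\cos\theta},\qquad\Gamma=1+\frac{\boldsymbol\xi\boldsymbol\xi^T}{\cos^2\theta}.\tag{12}$$

On the orbit, regard $P_j$ as a map from the plane perpendicular to $\mathbf e_j$ onto the tangent plane. Then $\Gamma=P_jP_j^T$, and hence $\Gamma\kappa_j=P_jB_jP_j^{-1}$. Up to terms of order $k^{-2}$, the local operators act as

$$K_{jj}=\frac{i}{k\cos\theta_j}\,P_j\Big(B_j-\tfrac12{\rm tr}B_j\Big)P_j^{-1},\qquad D_{jj}=-\frac{i\,{\rm tr}B_j}{2k\cos\theta_j}.\tag{13}$$

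We can now expand Eq. (10) in powers of the $K_{jj}$. The term without any of them is an integral over closed polygons with one vertex on each patch,

$$I[a]=\int a\,\prod_jD(\mathbf x_j,\mathbf x_{j-1})\,dS_j,\qquad a={\rm tr}(P_N\cdots P_1),\tag{14}$$

where the $P_j$ now belong to the polygon. Its phase is $k\mathcal L$, with $\mathcal L$ the length of the polygon. The phase is stationary at $p$, and its Hessian is invertible because $\det(1-M_p)\ne0$ [11]. The method of stationary phase [16] therefore expands every term of Eq. (10) in $1/k$, and only finitely many terms contribute at each order.

At the stationary point $\sigma_j$ fixes tangent vectors and maps $\mathbf e_j$ to $\mathbf e_{j+1}$. For $\mathbf v\perp\mathbf e_j$ the vectors $P_j\mathbf v$ and $\sigma_j\mathbf v$ thus differ by a multiple of $\mathbf e_{j+1}$, which $P_{j+1}$ annihilates. It follows that the product of all projections, taken from patch $j$ back to patch $j$, equals $P_jU_jP_j^{-1}$. In particular $a={\rm tr}\,U$ at $p$. Inserting Eq. (13) once, we find

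$$\begin{aligned}Z_p&=I[a]+I[1]\Bigg\{\frac ik\sum_j\frac{{\rm tr}(U_jB_j)-\frac12{\rm tr}\,U\,{\rm tr}B_j}{\cos\theta_j}+O(k^{-2})\Bigg\},\\ Z_p^D&=I[1]\Bigg\{1-\frac i{2k}\sum_j\frac{{\rm tr}B_j}{\cos\theta_j}+O(k^{-2})\Bigg\}.\end{aligned}\tag{15}$$

It remains to compare $I[a]$ with $I[1]$. We label the vertices by their $2N$ coordinates in the tangent planes and denote derivatives at $p$ by Greek subscripts. Let $W^{\alpha\beta}$ be the inverse of the Hessian $\mathcal L_{\alpha\beta}$, and let $g=\prod_j|\mathbf n_j\cdot\mathbf e_j|/R_j$, with $R_j$ the chord lengths. Up to a constant, the weight of $a$ in Eq. (14) is $g\,e^{ik\mathcal L}$, multiplied by $\prod_j(1+i/kR_j)$ and by the area elements. These last factors do not affect the ratio at first order, since the area elements have zero gradient at $p$. The Gaussian covariance is $iW/k$. Keeping the terms that contain derivatives of $a$, we obtain $I[a]/I[1]={\rm tr}\,U+i\Delta_p/k+O(k^{-2})$, where

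$$\Delta_p=\tfrac12W^{\alpha\beta}a_{\alpha\beta}+W^{\alpha\beta}a_\alpha\left[(\ln g)_\beta-\tfrac12W^{\gamma\delta}\mathcal L_{\beta\gamma\delta}\right]\tag{16}$$

and repeated indices are summed. The quotient of the two lines of Eq. (15) now gives Eqs. (3) and (4).

For odd $N$ we have to show that $\Delta_p=0$. Write $K=XS$, with $X=\mathbf n\times$ and $S=2\nabla G\times$. These matrices obey $X^T=-X$ and $S(\mathbf x,\mathbf x')^T=S(\mathbf x',\mathbf x)$. Transposing the product under the trace shows that the integrand of Eq. (14) acquires the factor $(-1)^N$ when the polygon is traversed backwards. This is the cancellation of odd orders of scattering familiar from Ref. [3]. The sum over $j$ in Eq. (15), on the other hand, is the same for both senses, because reversal maps $U_j$ to $\sigma_jU_j^T\sigma_j$ and $B_j$ to $\sigma_jB_j\sigma_j$. Since $Z_p$ is also the same for both senses, we may average over them, and $I[a]$ drops out. This completes the derivation of Eqs. (5) and (6).

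Odd orbits are thus present in general. A change of $\kappa_j$ at a point that is visited once leaves the path unchanged, while $C_p$ depends on it as a non-constant affine function. The amplitude (5) therefore vanishes only under one additional condition on the curvatures. For a planar odd orbit, and in particular for every triangle, $\boldsymbol\epsilon^+$ is normal to the plane of the orbit. In terms of the normal curvatures of the wall across and along this plane, Eq. (6) reads

$$C_p=\sum_j\left(\frac{\kappa_j^\perp}{\cos\theta_j}-\frac{\kappa_j^\parallel}{\cos^3\theta_j}\right).\tag{17}$$

The local amplitude can be tested on a sphere of radius $r_0$. Its orbits form families, but its modes are known exactly. The TE and TM resonances are the zeros of the radial function $rj_l(kr)$ and of its derivative at $r_0$. In WKB form this function is $k_r^{-1/2}\sin\chi$, with $\chi'=k_r=k(1-r_0^2\sin^2\theta/r^2)^{1/2}$. The two conditions are then $\sin\chi=0$ and $\cos(\chi+\delta)=0$, where $\delta=k_r'/2k_r^2=\sin^2\theta/(2kr_0\cos^3\theta)$. After Poisson summation a polygon with $N$ reflections has the weight $1+(-1)^Ne^{2iN\delta}$ relative to the Dirichlet problem. For odd $N$ this is $-2iN\delta$ to first order, which agrees with $iC_p/k$ from Eq. (17) in magnitude and sign. At normal incidence, Eq. (13) also reproduces the phase difference $(\kappa^\parallel-\kappa^\perp)/k$ between the two polarizations found for elliptical mirrors by Uphoff *et al.* [9].

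A test of the even case is provided by the repetitions of an orbit that bounces between two mirrors a distance $\ell$ apart. We label the vertices by their transverse positions $\mathbf u_j$, and write $\mathbf s_j$ for the slopes of the chords and $\mathbf h_j$ for the gradients of the walls. Multiplying out the projections gives $a=2+\sum_j\mathbf h_j\cdot(\mathbf s_j-\mathbf s_{j+1})+O(u^3)$. To first order, $\mathbf h_j$ is linear in $\mathbf u_j$ and $\mathbf s_j-\mathbf s_{j+1}=\pm(\mathbf u_{j+1}-\mathbf u_{j-1})/\ell$. The matrix $W$ is invariant under reversal of the sequence about any $j$, so $\Delta_p=0$ and $C_p=\sum_j{\rm tr}\,\kappa_j$. Replacing $D$ by $-D$ in Eq. (15) shows that $Z_p$ is then the sum of the Dirichlet and Neumann terms through order $1/k$. Bimonte *et al.* found the same relation for the Casimir energy by a different method [10].

We turn to the resonator of Ref. [5]. It occupies $0\le x\le r_1$, $0\le y\le(r_2^2-z^2)^{1/2}$ for $z>0$, and $0\le x\le(r_1^2-z^2)^{1/2}$, $0\le y\le r_2$ for $z<0$. The radii are $r_1=200.0$ mm and $r_2=141.4$ mm. For each $q=1,2,\dots$ there is an orbit that leaves the corner $(r_1,0,r_2)$, is reflected $q$ times by the lower cylinder, meets the edge $x=0$, $y=r_2$ horizontally, and retraces its path. It has $2q+5$ reflections, three of them in the corner and two at the edge. All walls involved meet at right angles, and the method of images removes the flat ones exactly. What remains is a path with $2q+1$ reflections on smooth cylinders that closes up to a translation. Our derivation applies to it unchanged.

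In the projection onto the $xz$ plane, let $\psi$ be the glancing angle at the lower cylinder. Each reflection turns the ray by $2\psi$, and every chord has distance $r_1\cos\psi$ from the axis. The first chord passes through the corner if

$$\cos\psi=\sin2q\psi-\frac{r_2}{r_1}\cos2q\psi .\tag{18}$$

By monotonicity this equation has exactly one root in $0<\psi<\pi/4q$. The projected distance from the corner to the point of the first chord nearest to the axis is $\lambda=(r_2^2+r_1^2\sin^2\psi)^{1/2}$. The projected length from corner to edge is $\Lambda=\lambda+2qr_1\sin\psi$. Hence $L_q=2(\Lambda^2+r_2^2)^{1/2}$, and the projected speed is $s=2\Lambda/L_q$.

All normals along the unfolded path are perpendicular to $\hat{\mathbf y}$. Therefore $\boldsymbol\epsilon^+$ is the direction of the transverse part of $\hat{\mathbf y}$, and $\boldsymbol\epsilon^-$ is parallel to $\mathbf e\times\hat{\mathbf y}$. On the lower cylinder $\cos\theta=s\sin\psi$, and the only nonzero element of $B$ is $B^{--}=1/(r_1\sin^2\psi)$. In the corner $\cos\theta=s\sin2q\psi$, and $B$ has rank one, with $B^{++}=1/(r_2s^2)$ and $B^{--}=(1-s^2)\cot^2(2q\psi)\,B^{++}$. Equation (6) gives

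$$C_q=\frac{1-(1-s^2)\cot^22q\psi}{r_2\,s^3\sin2q\psi}-\frac{2q}{r_1\,s\sin^3\psi}.\tag{19}$$

Since $s^2>\frac12$ and $\sin2q\psi>\cos\psi>2^{-1/2}>\sin\psi$, the first fraction is below $2\sqrt2/(r_2s)$ and the second exceeds $4\sqrt2/(r_1s)$. As $r_1<2r_2$, we have $C_q<0$ for every $q$.

These orbits are isolated. Without the focusing in the corner, $M_p$ splits into two blocks. The $\boldsymbol\epsilon^+$ block is free flight over $L_q$. The $\boldsymbol\epsilon^-$ block consists of free flights and $2q$ lenses of strength $2s/(r_1\sin\psi)$, and it changes sign on closing. Its trace is $-2-8q\lambda/(r_1\sin\psi)$. Restoring the rank-one focusing in the corner multiplies $2$ minus this trace by $2L_q\cos\theta\,B^{++}$, so that

$$\det(1-M_q)=\frac{8L_q\sin2q\psi}{r_2\,s}\left(1+\frac{2q\lambda}{r_1\sin\psi}\right)>0 .\tag{20}$$

For $q=1$ these expressions give $\psi\approx37.7^\circ$, $L_1\approx0.909$ m, $\det(1-M_1)\approx212$ and $C_1\approx-37\ {\rm m}^{-1}$. The weight $|C_1|/k$ is 18% of the largest polarization factor, 2, at 5 GHz and 9% of it at 10 GHz. Because the orbit is very unstable, its amplitude in Eq. (5) is only about 0.0035 at 10 GHz. This is compatible with Ref. [5], where no significant peak was seen at this length.

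For $q=2$ we find $\psi\approx21.2^\circ$, $L_2\approx0.940$ m and $C_2\approx-4.3\times10^2\ {\rm m}^{-1}$. Here $|C_2|/k$ is still about one at 20 GHz, the upper end of the measurement. The first correction is then too large to be quantitative, and the leading-order cancellation cannot be relied on for this orbit anywhere in the measured range. We have not compared these predictions with measured or computed spectra.

In summary, we have extended the trace formula for electromagnetic cavities to an asymptotic series and determined its first correction for every isolated, non-grazing periodic orbit reflected by smooth parts of the wall. Orbits with an odd number of reflections do contribute. They are suppressed by one power of $k$, shifted in phase by a quarter period, and weighted by the astigmatism of the walls. The three-dimensional stadium contains infinitely many such orbits, and their weight grows rapidly as the reflections approach grazing incidence.

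[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **69**, 76 (1972).

[3] R. Balian and B. Duplantier, Ann. Phys. (N.Y.) **104**, 300 (1977); **112**, 165 (1978).

[4] O. Frank and B. Eckhardt, Phys. Rev. E **53**, 4166 (1996).

[5] C. Dembowski, B. Dietz, H.-D. Gräf, A. Heine, T. Papenbrock, A. Richter, and C. Richter, Phys. Rev. Lett. **89**, 064101 (2002).

[6] D. Alonso and P. Gaspard, Chaos **3**, 601 (1993); G. Vattay and P. E. Rosenqvist, Phys. Rev. Lett. **76**, 335 (1996).

[7] S. Zelditch, Commun. Math. Phys. **248**, 357 (2004).

[8] S.-W. Lee, IEEE Trans. Antennas Propag. **23**, 184 (1975); I. M. Fuks, Prog. Electromagn. Res. **53**, 189 (2005); G. Engen, I. Friestad-Pedersen, H. Johnsen, and T. Elfouhaily, IEEE Trans. Antennas Propag. **54**, 1370 (2006).

[9] M. Uphoff, M. Brekenfeld, G. Rempe, and S. Ritter, New J. Phys. **17**, 013053 (2015); M. P. van Exter *et al.*, arXiv:2203.01638.

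[10] G. Bimonte, T. Emig, R. L. Jaffe, and M. Kardar, EPL **97**, 50001 (2012).

[11] M. Sieber, Nonlinearity **11**, 1607 (1998).

[12] V. Guillemin and R. Melrose, Adv. Math. **32**, 204 (1979).

[13] A. Vasy, Commun. Partial Differ. Equ. **35**, 1236 (2010), Theorem 1.3 of arXiv:0906.0738.

[14] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[15] J. Sjöstrand and M. Zworski, J. Math. Pures Appl. **81**, 1 (2002).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Theorem 7.7.5.
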